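# A short proof of Spice's reduction of supercuspidal characters to depth zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spice showed how to turn an asymptotic expansion of a depth-zero supercuspidal character, centred at a semisimple element, into an expansion of a positive-depth tame supercuspidal character. We give a short proof under his hypotheses, allowing mock exponentials, positive characteristic and centres of positive depth. Both sides of the formula are evaluated on one family of test functions, using a single finite stationary-phase identity. The same argument proves the companion theorem for orbital integrals.

## 1. Introduction

Yu's construction [Yu], twisted as in [FKS], builds a supercuspidal representation $\pi$ of a $p$-adic group $G$ from a twist $\pi_0$ of a depth-zero representation of a twisted Levi subgroup.

**Known results.** Adler–Spice [AS] and DeBacker–Spice [DS] computed the character of $\pi$ under a compactness assumption. Spice removed that assumption in [Sp18, Sp21]. His main theorem [Sp21, §10.2] converts an expansion of the character of $\pi_0$ into one for $\pi$, and it underlies the character formula of [FKS]. More recently, Chan–Oi [CO] gave a geometric proof for $0$-toral representations, Oi [Oi] treated twisted toral characters, and Fintzen–Kaletha [FK] explained the roots of unity in the formula. To my knowledge, the only proof of the general theorem is the original one.

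That proof constructs expansions of characters and of orbital integrals around a second, deeper centre. It computes their coefficients one step at a time and then regroups the nested sums. It relies on a theory of generalised centralisers and of compact subgroups attached to triply indexed depth vectors.

**What is new.** The theorem is Spice's; the contribution here is the proof, which uses no lemma of [Sp18] or [Sp21]. There are three simplifications.

1. We compare the two sides of the final formula directly. There are no intermediate expansions, no existence theorem for expansions and no regrouping. Of the two homogeneity statements that Spice assumes, we need only uniqueness.
2. One identity (Proposition 4) replaces the Gauss-sum and vanishing computations, for the group and the Lie algebra at once. It is proved by enlarging a lattice one jump at a time.
3. Spice's filtration hypotheses force the centre to be tame (Appendix). Root-group calculations then replace the structure theory.

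The strategy of testing on minimal $K$-types and comparing isotypic spaces is Spice's, following [De, KM, AK]. The use of Weil indices goes back to Waldspurger [Wa].

## 2. The theorem

### Conventions

Let $F$ be a non-archimedean local field whose residue field has odd characteristic $p$ and order $q$. Put $|t|=q^{-\operatorname{ord}t}$. Fix a character $\Lambda$ of $F$ that is trivial on the maximal ideal but not on the integers. *Tame* means split over a tamely ramified extension.

Let $G$ be a tame connected reductive group. We use the same letter for a group and its $F$-points, and write the (co)adjoint action by juxtaposition. The Moy–Prasad filtrations are $G_{x,t}$, $\mathfrak g_{x,t}$ and $\mathfrak g^*_{x,t}$, and $-t+$ means $(-t)+$. Their unions over the building $\mathcal B(G)$ are written $G_{\ge t}$, $\mathfrak g^*_{>t}$, and so on. The *leading term* of an element of $G_{x,t}$, for $t>0$, is its image in $\mathfrak g_{x,t}/\mathfrak g_{x,t+}$.

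A *full subgroup* $L$ is a connected reductive $F$-subgroup that contains a tame maximal torus of $G$ and whose roots form a closed subsystem. The other root spaces span an $L$-stable complement to $\mathfrak l$, so $\mathfrak l^*\subset\mathfrak g^*$. The building $\mathcal B(L)\subset\mathcal B(G)$ is the union of the $\mathcal B(T)$ for tame maximal tori $T\subset L$. The filtrations of $\mathfrak l$, of $\mathfrak l^*$ and (in positive depth) of $L$ are induced from $G$.

Distributions are regarded as generalised functions, so they can be averaged over compact open sets. For a measure $\nu$ on $\mathfrak l^*$, put $\hat\nu(Y)=\int\Lambda\langle\xi,Y\rangle\,d\nu(\xi)$.

### Yu's construction

Fix a Yu datum with groups $G^0\subset\dots\subset G^\ell=G$, where $\ell\ge1$, with point $o$, depths $0<r_0<\dots<r_{\ell-1}$ and characters $\phi_0,\dots,\phi_\ell$. Since $\phi_\ell$ only twists every representation involved, we take it to be trivial. Let $\Gamma^j\in(\mathfrak g^j)^*_{o,-r_j}$ be the generic $G^j$-fixed element representing $\phi_j$. Let $\pi_j$ be the representation of $G^j$ attached to the truncated datum with last character $\phi_j\cdots\phi_\ell$, and put $\pi=\pi_\ell$.

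A *step* is a quadruple $(G',G,\Gamma,r)=(G^j,G^{j+1},\Gamma^j,r_j)$. For a step put
$$s=r/2,\qquad \mathfrak g=\mathfrak g'\oplus\mathfrak m,\qquad \mathcal U'=\Gamma+\mathfrak g'^*_{>-r}.$$
For $x\in\mathcal B(G')$, let $K_x\supset K_x^+$ be Yu's groups with lattices $\mathfrak g'_{x,r}+\mathfrak m_{x,s}$ and $\mathfrak g'_{x,r}+\mathfrak m_{x,s+}$. Let $G'_x$ be the stabiliser of $x$ in the reduced building of $G$. Let $\kappa_x$ be the Heisenberg–Weil representation of $G'_x\ltimes K_x$ attached to $\Gamma$, twisted by the sign character $\epsilon_x$ of [FKS].

For the top step, with $\pi'=\pi_{\ell-1}$, induction in stages gives
$$\pi'=\operatorname{c-Ind}_{G'_o}^{G'}\sigma',\qquad \pi=\operatorname{c-Ind}_{G'_oK_o}^{G}\sigma,\qquad \sigma=\sigma'\otimes\kappa_o.\tag{1}$$
Here $G'_{o,r}$ acts on $\sigma'$, and $K_o^+$ acts on $\sigma$, by the character defined by $\Gamma$.

### The centre and the region

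Let $R\le r_0$ be a positive real number or $0+$. Fix a tame maximal torus $T$ and $\gamma\in T$ such that every root satisfies
$$\alpha(\gamma)=1\quad\text{or}\quad 0\le\operatorname{ord}(\alpha(\gamma)-1)<R.$$
Put $J=C_G(\gamma)^\circ$. When $\gamma\in{}^gG^j$, put $J^j_g=J\cap{}^gG^j$.

Fix $A_0,\dots,A_{\ell-1}\in\mathfrak t_{\ge R}$ with $A_{j+1}-A_j\in\mathfrak t_{\ge r_j}$, such that every root of $J$ satisfies $d\alpha(A_j)=0$ or $\operatorname{ord}d\alpha(A_j)<r_j$. The groups $H^{(j)}=C_J(A_j)^\circ$ decrease with $j$.

### Hypotheses

These are among the hypotheses of Spice's theorem, including those inherited from [Sp18].

**(E)** There is a mock exponential: a $J$-equivariant bijection $e:\mathfrak j_{\ge R}\to J_{\ge R}$ mapping each $\mathfrak j_{x,R}$ onto $J_{x,R}$, with two further properties.

- If $Y\in\mathfrak j_{x,R}$ and $W\in\mathfrak j_{x,a}$ with $a\ge R$, then $e(Y+W)e(Y)^{-1}$ lies in $J_{x,a}$ and has leading term $W$.
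- For semisimple $Y$ and roots $\alpha$ of $J$, we have $\alpha(e(Y))-1\sim d\alpha(Y)$. Here $\sim$ means equality up to a factor congruent to $1$.

**(R)** If $\gamma\in{}^gG^j$, then ${}^g\phi_j(e(Y))=\Lambda\langle g\Gamma^j,Y\rangle$ on $(\mathfrak j^j_g)_{\ge R}$.

The next two hypotheses concern $H=H^{(j)}\cap{}^gG^{j+1}$ and $r=r_j$, whenever $\gamma\in{}^gG^{j+1}$ and $A_j\in g\mathfrak g^{j+1}$. Call $X\in\mathfrak h^*_{x,-a}$ *nondegenerate* if $X+\mathfrak h^*_{x,-a+}$ misses $\mathfrak h^*_{>-a}$.

**(D)** An element that is nondegenerate for $H$ is nondegenerate for ${}^gG^{j+1}$.

**(H)** An invariant distribution on $\mathfrak h_{\ge r}$ is zero if it kills $\Lambda\langle-X,\cdot\rangle\mathbf 1_{\mathfrak h_{x,r}}$ whenever $x\in\mathcal B(H)$ and either $X\in\mathfrak h^*_{x,-r}$, or $X\in\mathfrak h^*_{x,-a}$ is nondegenerate with $a>r$.

Hypothesis (H) is the Fourier transform of the uniqueness statement [KM, Theorem 3.1.7(1)]; compare [De, Theorem 2.1.5]. Spice's theorem assumes that statement, and his proof applies it to these groups $H$.

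### The two sides

Define an invariant distribution on $\mathfrak j_{\ge R}$ by
$$\theta_\pi(Y)=|\det(1-\operatorname{Ad}\gamma;\mathfrak g/\mathfrak j)|^{1/2}\,\Theta_\pi(\gamma e(Y)).$$
The restriction of the character $\Theta_\pi$ is recalled in §4. Define $\theta$ for the representations ${}^g\pi_j$ in the same way.

Give each full subgroup $L$ the Haar measure with $\operatorname{vol}(L_{x,0+})=[\mathfrak l_{x,0}:\mathfrak l_{x,0+}]^{-1/2}$. For a step, a full subgroup $L\supset Z(G')^\circ$ and $L'=L\cap G'$, induce $L'$-invariant measures on $\mathfrak l'^*$ by
$$\operatorname{Ind}\nu=q^{s\dim(L/L')}\int_{L/L'}g_*\nu\,dg.\tag{2}$$
This sends an orbital measure through $\xi$ to an orbital measure through $\xi$. We also write $\operatorname{Ind}$ for the composite along $J^0_g\subset\dots\subset J$.

For a step with $\gamma\in G'$, put $\varepsilon=w\,\mathfrak G$, with the following factors.

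- $w$ is the phase of $\operatorname{tr}\kappa_x(\gamma)$ for $x\in\mathcal B(J\cap G')$. We show in §5 that it is independent of $x$.
- $\mathfrak G$ is the Weil index of $Q(Z)=\frac12\langle\Gamma,[Z,(1-\operatorname{Ad}\gamma)Z]\rangle$ on the sum of the eigenspaces of $\gamma$ in $\mathfrak m$ whose eigenvalue is congruent but not equal to $1$. The Weil index is the phase of the integral of $\Lambda\circ Q$ over a large lattice.

Let $\mathcal X=\{g\in G/G^0:\gamma\in{}^gG^0\}$, a finite union of $J$-orbits. For $g\in\mathcal X$, let $\varepsilon_g$ be the product of the factors $\varepsilon$ over the steps of the $g$-conjugate datum.

**Theorem A (Spice).** *Assume (E), (R), (D) and (H). Suppose that for each $g\in J\backslash\mathcal X$,*
$$\theta_{{}^g\pi_0}=\hat\nu_g\quad\text{on }(\mathfrak j^0_g)_{\ge R},$$
*where $\nu_g$ is a finite linear combination of orbital measures of $J_g^0$ carried by $g\big(\sum_j\Gamma^j+(\mathfrak g^0)^*_{>-r_0}\big)$. Suppose that these orbital integrals, and those induced from them, converge. Then*
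$$\theta_\pi=\sum_{g\in J\backslash\mathcal X}\varepsilon_g\,\widehat{\operatorname{Ind}\nu_g}\tag{3}$$
*on a neighbourhood of $A_{\ell-1}+\mathfrak h^{(\ell-1)}_{\ge r_{\ell-1}}$ in $\mathfrak j$. In particular, (3) holds pointwise at the regular semisimple elements of that set.*

### Comparison with the original statement

In [Sp21], $R$ is $R_{-1}$ and $A_j$ is $Y_{<r_j}$. Multiplication by $|D_J(Y)|^{1/2}$ turns $\theta_\pi(Y)$ into $\Phi_\pi(\gamma e(Y))$. The constant in (2) is $|D_L(\xi)/D_{L'}(\xi)|^{1/2}$, so $\operatorname{Ind}$ preserves Spice's normalisation of orbital integrals. The factor $\varepsilon_g$ is his $\widetilde{\mathfrak G}_{G/J}/\widetilde{\mathfrak G}_{G^0_g/J^0_g}$. He evaluates these last two quantities at a point $\xi$ of the orbit instead of at $\Gamma$; by the remark after Lemma 1, this changes nothing.

His optional summand $\Gamma^{-1}$ only restricts the orbits and subdivides the sum over $g$. As in his proof, the initial expansion is required for every $g\in\mathcal X$, even when it is an empty sum. The Appendix shows that his hypotheses provide the tame torus $T$.

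We read the initial expansion as an identity of distributions. In characteristic zero this is equivalent to the pointwise identity on regular semisimple elements, by local integrability [HC]; see [Ts] for positive characteristic. Spice's argument also uses expansions in this sense, since it integrates them against test functions whose support meets the singular set [Sp21, §7.3].

## 3. Standard facts and generic elements

We use the following facts. For (S1) and (S2), see [Ad, §1], [Yu, §§1–2, 13] and [KP, Chapter 13].

**(S1)** For $0<a\le b\le2a$ there is an isomorphism $L_{x,a}/L_{x,b}\cong\mathfrak l_{x,a}/\mathfrak l_{x,b}$, compatible with conjugation, full subgroups and tame base change. Over a splitting field it sends a root element $u_\alpha(W)$ to $W$. Thus $X\in\mathfrak l^*_{x,-b}$ defines a character $\Lambda_X$ of $L_{x,(b/2)+}$.

If $k\in L_{x,z}$ has leading term $Z$, then $k-1$ raises depth on $\mathfrak l$ and $\mathfrak l^*$ by at least $z$, and acts on leading terms as $\operatorname{ad}Z$. The pro-$p$ groups attached to concave functions have trivial Galois $H^1$ in tame extensions. In particular, their rational leading terms lift to rational elements.

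**(S2)** If characters $\Lambda_\xi$ of $G_{x,a}$ and $\Lambda_\eta$ of $G_{y,b}$ agree on the intersection, then $\xi+\mathfrak g_{x,a}^\perp$ meets $\eta+\mathfrak g_{y,b}^\perp$. Here $\perp$ is the annihilator with respect to $\Lambda$.

Now fix a step.

**(S3)** Yu's condition GE1 says that $\operatorname{ord}\langle\Gamma,d\alpha^\vee(1)\rangle=-r$ for the roots in $\mathfrak m$. His condition GE2 implies that $g\mathcal U'$ meets $\mathcal U'$ only for $g\in G'$ [Yu, §8].

**(S4)** Put $V_x=K_x/K_x^+$. The group $G'_{x,0+}$ acts trivially in $\kappa_x$, and $|\operatorname{tr}\kappa_x(\delta)|=|V_x^\delta|^{1/2}$ for $\delta\in G'_x$ [Gé].

For $y\in\mathcal B(G')$, the images of $K_x\cap K_y^+$ and $K_x\cap K_y$ in $V_x$ are an isotropic subspace $U$ and its orthogonal $U^\perp$. The symplectic space $U^\perp/U$ is symmetric in $x$ and $y$. Let $\kappa_{x|y}\subset\kappa_x$ be the subspace on which $K_x\cap K_y^+$ acts by the character $\Lambda_\Gamma$ of $K_y^+$. It is the space of $U$-fixed vectors, because Yu's special isomorphism sends root groups into $V_x\times\{0\}$ over a splitting field [Yu, §§10–13].

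By [Gé, Theorem 2.4], with the sign correction explained in [FKS], $\kappa_x|_{K_x}$ is induced from the representation $\kappa_{x|y}$ of $K_x^+(K_x\cap K_y)$. Moreover, $G'_x\cap G'_y$ acts on $\kappa_{x|y}$ by the Weil representation of $U^\perp/U$ times $\epsilon_x\cdot\operatorname{sgn}\det_{\mathbb F_p}(\cdot|U)$. By [FKS, Lemma 4.1.2], this last character is symmetric in $x$ and $y$, and $\epsilon_x$ is compatible with $G'$-conjugation. Hence
$$\kappa_{x|y}\cong\kappa_{y|x}\quad\text{as representations of }G'_x\cap G'_y.\tag{4}$$

The next lemma is well known in various forms [Ad, Yu, KM]. When working in a full subgroup $L\supset Z(G')^\circ$, we put $L'=L\cap G'$ and write $\mathfrak m$ for $\mathfrak m\cap\mathfrak l$.

**Lemma 1.** *Let $x\in\mathcal B(L)$ and $X\in\mathcal U'\cap\mathfrak l^*_{x,-r}$.*

*(a) The point $x$ lies in $\mathcal B(L')$.*

*(b) The map $i_X(Z)=\operatorname{ad}^*(Z)X$ is an isomorphism $\mathfrak m_{x,t}\to\mathfrak m^*_{x,t-r}$ for every $t$.*

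*(c) The set $X+\mathfrak l'^*_{x,-r+}$ lies in $\mathcal U'$. For $t>0$, the union of its $L_{x,t}$-conjugates is $X+\mathfrak l'^*_{x,-r+}+\mathfrak m^*_{x,t-r}$.*

*Proof.* By GE1, (b) holds for $\Gamma$ at every point of $\mathcal B(G')$. Choose $x_0$ with $X\in\Gamma+\mathfrak g'^*_{x_0,-r+}$. Then $u_X=i_\Gamma^{-1}i_X$ acts trivially on the graded pieces at $x_0$, so it is topologically unipotent. At any $y\in\mathcal B(L')$ with $X\in\mathfrak l^*_{y,-r}$, it preserves every $\mathfrak m_{y,t}$ and has unit determinant. So (b) holds at such $y$.

For (a), extend scalars tamely, so that $L$ is split and $L'$ is the centraliser of a cocharacter $\lambda$. Let $N$ be generated by the root groups of positive $\lambda$-weight. By the Iwasawa decomposition, $x=ny$ with $n\in N$ and $y\in\mathcal B(L')$. Choose $n$ in its coset modulo $\operatorname{Stab}_N(y)$ so that its lowest-weight component $Z$ has the greatest possible weight.

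If $n\ne1$, then $Z\notin\mathfrak l_{y,0}$. But $X$ and $-i_X(Z)$ are weight components of $n^{-1}X\in\mathfrak l^*_{y,-r}$, which contradicts (b) at $y$. This proves (a), and hence (b).

The first assertion of (c) follows by moving $x$ slightly towards $x_0$. The second follows by successive approximation: by (b) and (S1), conjugation removes the leading term of the $\mathfrak m^*$-component. ∎

**Remark.** The operator $u_X$ is self-adjoint for $\langle\Gamma,[\cdot,\cdot]\rangle$, and so is its square root $u_X^{1/2}=\lim_n u_X^{(p^n+1)/2}$. If $D$ commutes with $u_X$, then
$$\langle X,[Z,DZ]\rangle=\langle\Gamma,[u_X^{1/2}Z,Du_X^{1/2}Z]\rangle.$$
So the Weil index of this form, like $|\det i_X|$, is the same for $X$ as for $\Gamma$.

## 4. Descent and stationary phase

Let $L$ be a full subgroup with tame maximal torus $T$. We treat two cases together.

- *Group case:* $\delta\in T$ has unit root values. Put $D=1-\operatorname{Ad}\delta$ and $c(k)=k\delta k^{-1}\delta^{-1}$.
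- *Lie algebra case:* $\delta\in\mathfrak t_{>0}$. Put $D=-\operatorname{ad}\delta$ and $c(k)=\operatorname{Ad}(k)\delta-\delta$.

We write cosets multiplicatively; in the second case, read $L_th$ as $h+\mathfrak l_t$.

Put $H=C_L(\delta)^\circ$. Fix $x\in\mathcal B(H)$ and drop it from the notation. Changing $T$ within $H$, we may assume $x\in\mathcal B(T)$. For $i\in[0,\infty]$, let the *block* $\mathfrak l^i$ be the sum of the eigenspaces of $D$ whose eigenvalues have valuation $i$, so that $\mathfrak l^\infty=\mathfrak h$. Since $D$ is scalar on root spaces, the blocks split the filtration, and $D\mathfrak l^i_t=\mathfrak l^i_{t+i}$ for finite $i$.

We say that we are in the *generic setting* if, in addition, a step is given, $T\subset G'$, every finite $i$ that occurs is less than $r$, and $X\in\mathcal U'\cap\mathfrak h^*_{-r}$. We then put
$$Q(Z)=\tfrac12\langle X,[Z,DZ]\rangle.$$

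**Lemma 2.** *Let $i<\infty$, $z>0$ and $Z\in\mathfrak l^i_z$.*

*(a) There is $k\in L_z$ with leading term $Z$ such that $c(k)$ has depth at least $z+i$ and leading term $DZ$.*

*(b) In the generic setting, suppose $Z\in\mathfrak m$, $z+i>s$ and $2z+i\ge r$. Regard $c(k)$ as an element of $\mathfrak l_{s+}/\mathfrak l_{r+}$. Then $k$ can be chosen so that also*
$$c(k)\in\mathfrak m_{z+i}+\mathfrak l_r\quad\text{and}\quad\Lambda\langle X,c(k)\rangle=\Lambda(Q(Z)).$$

*Proof.* Let $C$ be the full subgroup with Lie algebra $\mathfrak c=\bigoplus_{i'\ge i}\mathfrak l^{i'}$, and let $E$ be a tame splitting field of $T$. The map $c$ is a cocycle for conjugation. It is trivial on $T(E)$ and sends $u_\alpha(W)$ to $u_\alpha(DW)$, or to $DW$ in the Lie algebra case. Checking on these generators, $c$ maps $C(E)_z$ into depth $z+i$ and induces $D$ on leading terms. So any rational lift $k\in C_z$ of $Z$ proves (a).

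For (b), lift $Z$ to the subgroup with lattice $(\mathfrak c\cap\mathfrak l')_{2z}+(\mathfrak c\cap\mathfrak m)_z$. Over $E$, this subgroup preserves $\mathfrak m_{z+i}+\mathfrak l_r$, and $c$ maps its generators into that lattice. This gives the first assertion.

Put $P(k)=\langle X,c(k)\rangle$ and $b(Z_1,Z_2)=\langle X,[Z_1,DZ_2]\rangle$, both modulo the maximal ideal of $E$. If $k_1,k_2$ have leading terms $Z_1,Z_2$, the cocycle identity and (S1) give
$$P(k_1k_2)=P(k_1)+P(k_2)+b(Z_1,Z_2).$$
Since $\delta$ centralises $X$, the form $b$ is symmetric in the Lie algebra case. In the group case,
$$b(Z_2,Z_1)-b(Z_1,Z_2)=\langle X,[Z_1,\delta^{-1}D^2Z_2]\rangle$$
has valuation at least $2z+2i-r>0$, so $b$ is again symmetric.

Therefore $k\mapsto P(k)-Q(\text{leading term of }k)$ is a homomorphism. It vanishes on the generators, because $X$ kills the image of $D$ and $Q$ vanishes on each root space. ∎

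For a distribution $\Theta$ on $L$ or $\mathfrak l$, and $X\in\mathfrak l^*_{-a}$, put
$$\Theta\{h,X\}_a=\text{the average of }\Theta(vh)\Lambda_X(v)^{-1}\text{ over }v\in L_a.$$
For a character, this is the trace of $h$ composed with the projection onto the $\Lambda_X$-eigenspace of $L_a$. For $\Theta=\hat\nu$, it is $\int_{X+\mathfrak l^*_{-a+}}\Lambda\langle\xi,h\rangle\,d\nu(\xi)$.

Suppose every finite $i$ that occurs is less than $\rho$, a positive real number or $0+$. The conjugation map $L\times H_{\ge\rho}\delta\to L$ is then a submersion. By Harish-Chandra's submersion principle, an invariant distribution $\Theta$ has an $H$-invariant restriction $\Theta|_H$ to $H_{\ge\rho}\delta$. This restriction vanishes if and only if $\Theta$ vanishes near $H_{\ge\rho}\delta$.

**Lemma 3 (descent).** *If $h\in H_\rho\delta$, $a\ge\rho$ and $X\in\mathfrak h^*_{-a}$, then $\Theta\{h,X\}_a=(\Theta|_H)\{h,X\}_a$.*

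*Proof.* Let $t\ge a$, $h_1\in H_\rho\delta$, $i<\infty$ and $Z\in\mathfrak l^i_{t-i}$. Take $k$ from Lemma 2(a). Since $i<\rho$, it commutes with $H_\rho$ and $L_t$ modulo $L_{t+}$. So conjugation by $k$ acts on $L_th_1/L_{t+}\cong\mathfrak l_t/\mathfrak l_{t+}$ as translation by $DZ$.

The average of $\Theta$ over one of these cosets therefore depends only on its $\mathfrak h$-component. The same is true of $\Lambda_X$. Applying this at successive jumps, we may replace $L_a$ by $H_aL_t$ in the definition of $\Theta\{h,X\}_a$, for any $t\ge a$.

Near the compact set $H_ah$, the distribution $\Theta$ is the pull-back of $\Theta|_H$ under an analytic retraction $kh_1k^{-1}\mapsto h_1$. Here $k$ ranges over a small submanifold tangent to the complement of $\mathfrak h$. Along $H$, the derivative of the retraction is the projection $\mathfrak l\to\mathfrak h$. For large $t$ it therefore sends the uniform measure on $L_th_1$ to the uniform measure on $H_th_1$. ∎

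Now work in the generic setting. Put $\mathfrak m^i=\mathfrak m\cap\mathfrak l^i$ and $d_i(t)=[\mathfrak m^i_t:\mathfrak m^i_{t+}]$. Since $i_X$ commutes with $\delta$, it respects the blocks, and Lemma 1(b) gives $d_i(t)=d_i(r-t)$. Define
$$S_i=\sum_{Z\in\mathfrak m^i_{(r-i)/2}/\mathfrak m^i_s}\Lambda(Q(Z))\quad(0<i<r),\qquad S_\infty=[\mathfrak m^\infty_{0+}:\mathfrak m^\infty_s].$$
Define $\Theta\{\delta,X\}^+$ like $\Theta\{\delta,X\}_r$, but averaging over the larger group with lattice $\mathfrak l'_r+\mathfrak m_{s+}$.

**Proposition 4 (stationary phase).** *If $\Theta$ is invariant under conjugation by $L_{0+}$, then*
$$\Theta\{\delta,X\}_r=\Big(\prod_{i>0}S_i\Big)\,\Theta\{\delta,X\}^+.$$

*Proof.* For $v\in\mathfrak l_{s+}/\mathfrak l_{r+}\cong L_{s+}/L_{r+}$, let $f(v)$ be the average of $\Theta$ over $L_{r+}v\delta$. For $s<t\le r$ and $\xi\in\mathfrak l^*_{-r}$, let $I_t(\xi)$ be the average of $f(v)\Lambda\langle-\xi,v\rangle$ over $\mathfrak l'_r+\mathfrak m_t$. It depends only on $\xi$ modulo $\mathfrak l'^*_{-r+}+\mathfrak m^*_{-t+}$.

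We must compare $I_r(X)$ with $I_{s+}(X)$. For $s<t<r$, orthogonality of characters gives
$$I_{t+}(X)=\sum_{\eta\in\mathfrak m^*_{-t}/\mathfrak m^*_{-t+}}I_t(X+\eta).\tag{5}$$

Fix $i$, put $z=\max(t-i,\,r-t)$, and let $Z\in\mathfrak m^i_z$. Take $k$ from Lemma 2(b). If $i=\infty$, take instead any $k\in H_z$ with leading term $Z$.

Invariance gives $f(kv+c(k))=f(v)$. This substitution preserves $\mathfrak l'_r+\mathfrak m_t$, since $z+t\ge r$ and $z+i\ge t$. Also
$$k^{-1}(X+\eta)\equiv X+\eta-i_X(Z)\pmod{\mathfrak l^*_{-t+}}.$$
Therefore
$$I_t(X+\eta-i_X(Z))=\Lambda\big(\langle\eta,DZ\rangle+Q(Z)\big)\,I_t(X+\eta).\tag{6}$$

Let $\eta^i$ be the component of $\eta$ dual to $\mathfrak m^i$. There are two cases.

*Case $2t>r+i$, which includes $i=0$.* Here $z=t-i>r-t$. So $i_X(Z)\in\mathfrak m^*_{-t+}$ and $\Lambda(Q(Z))=1$, while $DZ$ ranges over $\mathfrak m^i_t$. By (6), $I_t(X+\eta)=0$ unless $\eta^i=0$.

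*Case $2t\le r+i$.* Here $z=r-t$, and $-i_X$ identifies $\mathfrak m^i_z/\mathfrak m^i_{z+}$ with the set of all $\eta^i$. Apply (6) with $\eta^i=0$. It shows that summation over $\eta^i$ multiplies the term with $\eta^i=0$ by
$$\sum_{Z\in\mathfrak m^i_z/\mathfrak m^i_{z+}}\Lambda(Q(Z)).$$
This factor is simply $d_i(z)$ unless $z=(r-i)/2$.

By (5), $I_{t+}(X)$ is $I_t(X)$ times the product of these factors. As $t$ runs through $(s,r)$, the factors belonging to $i$ multiply to $S_i$. ∎

**Lemma 5.** *For $0<i<r$, the number $S_i\,d_i(s)^{1/2}$ is $|\det(D;\mathfrak m^i)|^{-1/2}$ times the Weil index of $Q$ on $\mathfrak m^i$.*

*Proof.* Put $z=(r-i)/2$. On leading terms, the polar form of $Q$ is $\langle X,[Z_1,DZ_2]\rangle$. By Lemma 1(b), it makes $\mathfrak m^i_z$ and $\mathfrak m^i_{z+}$ dual lattices.

Thus the integral of $\Lambda\circ Q$ over a large lattice equals its integral over $\mathfrak m^i_z$, which has the same phase as $S_i$. The Gauss sum on $\mathfrak m^i_z/\mathfrak m^i_{z+}$ has absolute value $d_i(z)^{1/2}$. Using $d_i(t)=d_i(r-t)$, we get
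$$|S_i|^2d_i(s)=d_i(z)\,[\mathfrak m^i_{z+}:\mathfrak m^i_s]^2\,d_i(s)=[\mathfrak m^i_z:\mathfrak m^i_{z+i}]=|\det(D;\mathfrak m^i)|^{-1}.\qquad∎$$

## 5. Passing to the twisted Levi subgroup

We remain in the generic setting and compute $\Theta\{\delta,X\}^+$ for orbital integrals and for characters. Put $d(t)=[\mathfrak m_t:\mathfrak m_{t+}]$.

**Proposition 6.** *In the Lie algebra case, let $\nu'$ be an $L'$-invariant measure carried by $\mathcal U'\cap\mathfrak l^*$, with convergent induction. Then*
$$\widehat{\operatorname{Ind}\nu'}\{\delta,X\}^+=d(s)^{1/2}\,\hat\nu'\{\delta,X\}_r.$$

*Proof.* The left side is the integral of $\Lambda\langle\xi,\delta\rangle$ against $\operatorname{Ind}\nu'$ over $X+\mathfrak l'^*_{-r+}+\mathfrak m^*_{-s}$. By Lemma 1(c) and (S3), only the cosets in $L_sL'/L'$ contribute to (2).

These cosets have representatives $k$ in the group with lattice $\mathfrak l'_r+\mathfrak m_s$. Such a $k$ preserves the domain of integration, and $k^{-1}\delta-\delta\in\mathfrak m+\mathfrak l_{r+}$. So each coset contributes $\hat\nu'\{\delta,X\}_r$. Their total volume is $d(0)^{-1/2}[\mathfrak m_{0+}:\mathfrak m_s]^{-1}$.

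Multiplication by $\langle\Gamma,d\alpha^\vee(1)\rangle$ on each root space is a rational automorphism of $\mathfrak m$ taking $\mathfrak m_r$ onto $\mathfrak m_0$. Hence
$$q^{r\dim\mathfrak m}=[\mathfrak m_0:\mathfrak m_r]=d(0)\,[\mathfrak m_{0+}:\mathfrak m_s]^2\,d(s).$$
So the volume times $q^{s\dim\mathfrak m}$ is $d(s)^{1/2}$. ∎

For the group case take $L=G$, and restore $x$ to the notation. Let $\bar K$ be the quotient of $K_x$ by the group with lattice $\mathfrak g'_{x,r+}+\mathfrak m_{x,s+}$. It is a finite $p$-group on which $G'_{x,0+}$ acts trivially. The element $\delta$ acts on it with order prime to $p$, as one sees on root groups.

Suppose $\delta_1\in G'_{x,r}\delta\cap G'_y$ for some $y\in\mathcal B(G')$. By coprime action, every $\delta_1$-stable coset of $K_x^+(K_x\cap K_y)$ in $K_x$ has a fixed representative in $\bar K$. Let $n\ge1$ be the number of these cosets. The trace of $\delta_1$ on a representation of $\bar K$ induced from that subgroup is then $n$ times its trace on the inducing space. In particular, by (S4),
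$$\operatorname{tr}\kappa_x(\delta)=n\operatorname{tr}(\delta_1|\kappa_{x|y})=n\operatorname{tr}(\delta_1|\kappa_{y|x}).\tag{7}$$
Taking $\delta_1=\delta=\gamma$ and exchanging $x$ and $y$ shows that $w$ is independent of $x\in\mathcal B(J\cap G')$.

**Proposition 7.** *For the top step,* $\Theta_\pi\{\delta,X\}^+=\operatorname{tr}\kappa_x(\delta)\cdot\Theta_{\pi'}\{\delta,X\}_r$.

*Proof.* Let $M$ be the $\Lambda_X$-eigenspace of $K_x^+$ in $\pi$, and $M'$ that of $G'_{x,r}$ in $\pi'$. The two averages are the traces of $\delta$ on $M$ and $M'$. By (1) and Mackey's formula,
$$M=\bigoplus_{g\in K_x\backslash G/G'_oK_o}M_g,\qquad M'=\bigoplus_{g\in G'_{x,r}\backslash G'/G'_o}M'_g.$$

*The index sets.* Suppose $M_g\ne0$. Then a character of $G_{x,s+}$ extending $\Lambda_X|_{K_x^+}$ agrees, on the intersection, with the $g$-conjugate of a character of $G_{o,s+}$ extending $\Lambda_\Gamma|_{K_o^+}$. By (S2) and Lemma 1(c), $K_x\mathcal U'$ meets $gK_o\mathcal U'$. By (S3), we may take $g\in G'$. Put $y=go$.

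We have
$$K_x\cap G'K_y=G'_{x,r}(K_x\cap K_y).\tag{8}$$
Over a tame splitting field, this follows from uniqueness of factorisation in $G'N^+N^-$, where $N^\pm$ are opposite unipotent radicals. It descends to $F$ by the vanishing of $H^1$ for $G'_{x,r}\cap G'_{y,r}$.

By (8), the second index set injects into the first. So $M$ and $M'$ are indexed by the same set, and $\delta$ permutes their summands in the same way.

*The summands.* Only $\delta$-stable summands contribute to the traces. For such a summand, choose $\delta_1\in G'_{x,r}\delta\cap G'_y$. Replacing $\delta$ by $\delta_1$ multiplies both traces by the same scalar.

By (8), $M_g$ is induced from a representation $W$ of $K_x^+(K_x\cap K_y)$. Here $W$ is the $\Lambda_X$-eigenspace of $(G'_{x,r}\cap G'_y)(K_x^+\cap K_y)$ in ${}^g\sigma'\otimes\kappa_y$. Similarly, $M'_g$ is the $\Lambda_X$-eigenspace of $G'_{x,r}\cap G'_y$ in ${}^g\sigma'$.

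Both spaces vanish unless $\Lambda_X=\Lambda_\Gamma$ on $G'_{x,r}\cap G'_{y,r}$. In that case the two characters agree on $K_x^+\cap K_y$, since $X-\Gamma$ kills $\mathfrak m$. The eigenspace for $K_x^+\cap K_y$ is therefore ${}^g\sigma'\otimes\kappa_{y|x}$. By (4), $G'_{x,r}\cap G'_y$ acts trivially on the second factor. Hence $W=M'_g\otimes\kappa_{y|x}$, and (7) gives
$$\operatorname{tr}(\delta_1|M_g)=n\operatorname{tr}(\delta_1|\kappa_{y|x})\operatorname{tr}(\delta_1|M'_g)=\operatorname{tr}\kappa_x(\delta)\operatorname{tr}(\delta_1|M'_g).\qquad∎$$

## 6. Proof of Theorem A

We argue by induction on $\ell$. Use the notation of the top step, and put $A=A_{\ell-1}$ and $H=H^{(\ell-1)}$.

**Step 1: the inductive hypothesis.** Let $\mathcal X'=\{g\in G/G':\gamma\in{}^gG'\}$ and $J'_g=J\cap{}^gG'$. Group the terms of (3) by their image in $J\backslash\mathcal X'$. The right side becomes
$$\sum_{g\in J\backslash\mathcal X'}\varepsilon^{\rm top}_g\,\widehat{\operatorname{Ind}\nu'_g}.$$
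Here $\varepsilon_g^{\rm top}$ is the factor of the top step, and $\hat\nu'_g$ is the right side of (3) formed in ${}^gG'$. The measure $\nu'_g$ is carried by $g\mathcal U'$. We claim that
$$\theta_{{}^g\pi'}=\hat\nu'_g\ \text{ near }A+(\mathfrak h\cap g\mathfrak g')_{\ge r},\quad\text{whenever }g\in\mathcal X'\text{ and }A\in g\mathfrak g'.\tag{9}$$

For $\ell=1$, this is the hypothesis. For $\ell>1$, apply the inductive hypothesis to ${}^g(\pi'\otimes\phi_{\ell-1}^{-1})$ and $A_0,\dots,A_{\ell-2}$, with a tame maximal torus of $H\cap{}^gG'$. The map $e$ restricts to $J'_g$ by equivariance. By (R), the twist multiplies the expansions by a constant and translates their measures by $-g\Gamma$. This translation commutes with induction inside $J'_g$. Finally, the region in (9) lies in the region for $A_{\ell-2}$. This proves (9).

**Step 2: the test functions.** Let $\Delta$ be the difference of the two sides of (3). We must show that its restriction to $A+\mathfrak h_{\ge r}$ vanishes. By (H), and Lemma 3 for $(\mathfrak j,A)$, it suffices to show that $\Delta\{Y,X\}_a=0$ for $x\in\mathcal B(H)$ and $X\in\mathfrak h^*_{x,-a}$ in two cases:

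- $a>r$, $X$ is nondegenerate, and $Y\in A+\mathfrak h_{x,r}$;
- $a=r$ and $Y=A$.

By (E), and Lemma 3 for $(G,\gamma)$,
$$\theta_\pi\{Y,X\}_a=|\det(1-\operatorname{Ad}\gamma;\mathfrak g/\mathfrak j)|^{1/2}\,\Theta_\pi\{\gamma e(Y),X\}_a.\tag{10}$$

Suppose that $X+\mathfrak g^*_{x,-a+}$ misses $G\mathcal U'$. The orbital terms then vanish, because their measures are carried by $G\mathcal U'$. So does (10). Indeed, $\pi$ is generated by $\sigma$, on which $G_{o,r}$ acts by $\Lambda_\Gamma$, and $\Gamma+\mathfrak g^*_{o,-r+}\subset G\mathcal U'$ by Lemma 1(c). By (S2), the character $\Lambda_X$ of $G_{x,a}$ does not occur in $\pi$.

Since $G\mathcal U'\subset\mathfrak g^*_{\ge-r}$, hypothesis (D) shows that this settles the first case.

**Step 3: the remaining tests.** Now $a=r$, $Y=A$, and $X+\mathfrak g^*_{x,-r+}$ meets $G\mathcal U'$. By Lemma 1, $X$ itself lies in $G\mathcal U'$. After conjugating the datum, we may assume $X\in\mathcal U'$.

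Put $\delta=\gamma e(A)$. By (E),
$$1-\alpha(\delta)\sim\begin{cases}1-\alpha(\gamma)&\text{if }\alpha\text{ is not a root of }J,\\-d\alpha(A)&\text{if }\alpha\text{ is a root of }J.\end{cases}\tag{11}$$
In particular $C_G(\delta)^\circ=H$. Since $\delta$ fixes $X$, (S3) gives $\delta\in G'$. Hence $Z(G')^\circ\subset H$, so $\gamma\in G'$ and $A\in\mathfrak g'$.

By Lemma 1(a) for $H$, the point $x$ lies in the building of a tame maximal torus of $H\cap G'$. Both $(G,\delta)$ and $(J,A)$ are thus in the generic setting. By Lemma 1(c) for $J$, and (S3), only the term $g=1$ of the orbital sum can contribute to $\Delta\{A,X\}_r$.

Form the blocks and the sums $S_i$ for $(G,\delta)$, and put $\tau_i=S_i\,d_i(s)^{1/2}$. By (11), the blocks with $i<R$ are those of $\gamma$, and the blocks with $i\ge R$ are those of $(J,A)$. The sums $S_i$ also agree, because they depend only on the leading term of $D$.

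Since $e(A)\in G'_{x,0+}$, (S4) gives $\operatorname{tr}\kappa_x(\delta)=w\prod_{i>0}d_i(s)^{1/2}$. Propositions 4 and 7 now give
$$\Theta_\pi\{\delta,X\}_r=w\prod_{i>0}\tau_i\cdot\Theta_{\pi'}\{\delta,X\}_r.$$
Propositions 4 and 6 give
$$\widehat{\operatorname{Ind}\nu'_1}\{A,X\}_r=\prod_{i\ge R}\tau_i\cdot\hat\nu'_1\{A,X\}_r.$$
Lemma 5 for $\gamma$, with the remark after Lemma 1, gives
$$w\prod_{0<i<R}\tau_i=\varepsilon_1^{\rm top}\,\big|\det(1-\operatorname{Ad}\gamma;\mathfrak m/(\mathfrak m\cap\mathfrak j))\big|^{-1/2}.$$
Combining these with (10), and with its analogue for $\pi'$, we obtain
$$\Delta\{A,X\}_r=\varepsilon_1^{\rm top}\prod_{i\ge R}\tau_i\cdot(\theta_{\pi'}-\hat\nu'_1)\{A,X\}_r.$$
The right side is zero by (9) and Lemma 3 for $(\mathfrak j'_1,A)$. ∎

## 7. The companion theorem for orbital integrals

This is the theorem of [Sp21, §10.1], stated with the groups $G^j$ connected. It was not needed above.

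Allow $R\le r_0<\dots<r_{\ell-1}$ to be arbitrary real numbers, and require only GE1 of the $\Gamma^j$. Let $\gamma\in\mathfrak t$, with each $d\alpha(\gamma)$ zero or of valuation less than $R$. Let $\mu_0$ be an orbital measure of $G^0$ carried by $\sum_j\Gamma^j+(\mathfrak g^0)^*_{>-r_0}$, and suppose that its inductions $\mu_j$ to $G^j$ converge.

**Theorem B.** *Theorem A holds, without (E) and (R), when $\Theta_{\pi_j}(\gamma e(Y))$ is replaced by $\hat\mu_j(\gamma+Y)$, the operator $1-\operatorname{Ad}\gamma$ by $-\operatorname{ad}\gamma$, and $w$ by $1$.*

*Proof.* The statement is unchanged if we scale $\mathfrak g$ by $\lambda\in F^\times$ and $\mathfrak g^*$ by $\lambda^{-1}$. So we may assume $R>0$ and $\gamma\in\mathfrak t_{>0}$. Repeat §6 with $\delta=\gamma+A$, using Proposition 6 in place of Proposition 7. The vanishing in Step 2 holds because $\mu_\ell$ is carried by $G\mathcal U'$. In Step 3, $\delta\in\mathfrak g'$ follows from Lemma 1(b), since $\operatorname{ad}^*(\delta)X=0$.

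If GE2 fails, several cosets can contribute. Consider the $g\in G/G'$ for which $g\mathcal U'$ meets $X+\mathfrak g^*_{x,-r+}$. Each $G_{x,0+}$-orbit of these contains a point $g$ with $X\in g\mathcal U'$, by Lemma 1(c). This point is unique, because by Lemma 1(b) an element of $G_{x,0+}$ that keeps $X$ in $g\mathfrak g'^*$ lies in ${}^gG'$.

The same points index the contributing $J_{x,0+}$-orbits in $\mathcal X'$. Split the integrals (2) along these orbits and apply Step 3 to each piece. Proposition 4 needs only invariance under $G_{x,0+}$ or $J_{x,0+}$, and the uniqueness just proved replaces (S3) in Proposition 6. ∎

## Appendix. Spice's hypotheses imply tameness

Spice does not assume that $\gamma$ and the $A_j$ lie in a tame torus. His filtration hypotheses [Sp21, §5.1] include the assumption of the following lemma, for $\gamma$ in $G$, for $A_0$ in $\mathfrak j$, and for $A_j-A_{j-1}$ in $\mathfrak h^{(j-1)}$. Repeated application shows that $H^{(\ell-1)}$ is tame. Any tame maximal torus of it serves as $T$.

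**Lemma.** *Let $L$ be tame. Let $\delta$ be a semisimple element of $\mathfrak l$, or a semisimple element of $L$ with unit root values. Define $D$, $\mathfrak l^i$ and $H$ as in §4. Suppose that, for some $x\in\mathcal B(L)$ and every finite $i$, the operator $D$ raises $x$-depth by at least $i$ on $\bigoplus_{i'\ge i}\mathfrak l^{i'}$. Then $H$ is tame.*

*Proof.* Let $\varpi$ be a uniformiser. The projection of $\bigoplus_{i'\ge i}\mathfrak l^{i'}$ onto a nonzero $\mathfrak l^i$ is $\lim_n\varpi^{-i\,n!}D^{n!}$. Hence the projection $\mathrm{pr}:\mathfrak l\to\mathfrak h$ does not lower $x$-depth.

Extend scalars tamely to split $L$. On an apartment, this condition on $\mathrm{pr}$ is a finite system of rational linear inequalities, so we may take $x$ rational. Choose a finite Galois extension $E$ that splits a maximal torus $T_1$ of $H$ and makes $x$ hyperspecial.

Over $E$, write $x=ny$, with $y$ in the apartment of $T_1$ and $n$ in the unipotent radical $N$ of a Borel subgroup containing $T_1$. Modify $n$ on the left by $N\cap H$ and on the right by $\operatorname{Stab}_N(y)$, so that the least height of a root occurring in it is as large as possible.

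If $n\ne1$, some component $Z_\alpha$ of that height has negative $y$-depth, with $\alpha$ not a root of $H$. But $n^{-1}\circ\mathrm{pr}\circ n$ does not lower $y$-depth, and it sends $d\alpha^\vee(1)$ to a vector with $\alpha$-component $2Z_\alpha$. This is a contradiction, as $p\ne2$. Hence $x\in\mathcal B(H,E)$.

The reductive quotient of $H_E$ at $x$ is therefore a subgroup of that of $L_E$. It has the same based root datum as $H$, compatibly with the Galois action. Wild inertia acts trivially on the reductive quotient of $L_E$, because $L$ is split and $\sigma(c)/c\equiv1$ for $c\in E^\times$ and wild $\sigma$. So wild inertia acts trivially on the based root datum of $H$, and $H$ is tame. ∎
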